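\documentclass[aps,prd,amsmath,amssymb]{revtex4}
\begin{document}
\def\bea{\begin{eqnarray}}
\def\eea{\end{eqnarray}}
\def\nn{\nonumber}
\def\d{{\rm d}}
\def\re{{\rm Re}\,}
\def\im{{\rm Im}\,}
\def\kb{\bar{k}}

\title{Invisible continuum $Z^\prime$ bosons at hadron colliders}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine how completely a $Z^\prime$ field coupled to hypercharge can be
hidden in the Drell-Yan process when its K\"all\'en-Lehmann density is arbitrary.
Under a mild condition on the parton luminosities, the Born-level mass spectrum
can equal that of the standard model everywhere between the mass gap $m_D$ and a
mass $\Lambda$ if and only if the mixing parameter $a_Y$ is at most an explicit
critical value, about $4\times10^{-3}\,{\rm TeV}^2/(m_D\Lambda)$. We construct all
such densities. We also derive a sum rule that forces an excess above the critical
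value, and the smallest possible effect below the gap. For
$0.2~{\rm TeV}\le m_D\le1.38$~TeV there are renormalizable models that saturate the
strict LEP limit and leave no trace in the LHC mass spectrum above the gap.
\end{abstract}
\maketitle

\section{Introduction}
\label{sec:1}

Lepton pairs have now been recorded at the LHC up to invariant masses of several
TeV, and no departure from the standard model has been established. One of the
simplest extensions tested by these data consists of singlet vector fields that
mix with the hypercharge boson. If there are infinitely many of them, the usual
$Z^\prime$ peak turns into a continuum while the theory remains renormalizable
\cite{FLB,Krasnikov}. In the Heidi models this continuum comes from a field moving
in $D\le6$ dimensions.

Fuks, van der Bij and Xu \cite{FBX} computed the Drell-Yan reach for $D=4,5,6$.
They found that a continuum is much harder to see than a peak. For $D=5,6$ the LHC
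with 100~fb$^{-1}$ would hardly improve on the strict LEP limit
$a_Y\le1.8\times10^{-4}$ on the mixing parameter, although a larger luminosity
might help. Later work has made such fields look more accessible. Their
interference with the photon and the $Z$ boson grows with energy \cite{Farina}, is
insensitive to invisible decay modes when the boson is off shell \cite{Alioli}, and
matters for broad resonances \cite{Kahlhoefer}. For one family of gapped
electroweak continua, the LHC data push the gap to several TeV \cite{Arganda}. For
heavy states CMS now finds $Y<3.5\times10^{-4}$ \cite{CMS} for the oblique parameter
of Ref.\ \cite{Barbieri}, or $a_Y=Y\tan^2\theta_W<1.05\times10^{-4}$, and the same
analysis covers single broad resonances. Each of these limits assumes a line shape.
For general positive spectral densities, one knows inequalities among the
low-energy coefficients \cite{Englert,Boundaries}, and one knows that the
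interference below threshold is destructive \cite{Cesarotti}.

In this paper we solve the problem of hiding the field for all positive spectral
densities at once. The reduction of the signal found in Ref.\ \cite{FBX} can be made
complete: the interference can cancel the squared $Z^\prime$ amplitude at every mass
from the gap to the kinematic limit. We find the exact range of parameters in which
this is possible, and all densities that achieve it. We then determine which
signals cannot be removed. To our knowledge these results are new.

Two earlier ideas are related. Georgi observed that the phase of an unparticle
propagator can remove its interference with the photon \cite{Georgi}; the squared
amplitude then remains as an excess. Analyticity and positivity are also known to
limit the bandwidth of matching networks \cite{Fano} and of passive electromagnetic
cloaks \cite{Cassier}, and our bound is of that kind. Our mathematical tools are
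classical, namely Stieltjes functions \cite{Krein,AD} and the Riemann-Hilbert
problem on an interval \cite{Musk}. The calculation is analytic throughout, and all
numbers follow from the displayed formulas.

Section \ref{sec:2} defines the models and gives the cross section. In Sec.\
\ref{sec:3} we classify the invisible densities, derive the unavoidable signals and
apply the results to LEP and the LHC. We conclude in Sec.\ \ref{sec:4}.

\section{Theoretical framework}
\label{sec:2}

\subsection{The general Heidi model}

We normalize the massless pole of the hypercharge propagator
$-ig_{\mu\nu}\Delta(q^2)$ to unit residue and write
\bea
 \Delta(z)=\frac1z-S(z)~,\qquad
 S(z)=S_\infty+\int_{m_D^2}^\infty\frac{\d\rho(t)}{t-z}~,\qquad
 \Sigma(z)=\frac{1}{S(z)}~. \label{eq:S}
\eea
Here $\rho$ is any positive measure for which the integral converges, and
$S\not\equiv0$. The constant $S_\infty\ge0$ allows for a contact interaction. With
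$s_W=\sin\theta_W$, the mixing parameter of Refs.\ \cite{FLB,FBX} is
\bea
 a_Y=\kappa\,S(0)~,\qquad \kappa=s_W^2m_Z^2~.
\eea
For numerical values we take $s_W^2=3/13$ and
$\kappa=1.919\times10^{-3}~{\rm TeV}^2$.

If $S_\infty=0$ and the total weight $w=\int\d\rho$ is finite, the propagator falls
like $(1+w)/z$ and the model is renormalizable. If $\rho$ also has bounded support,
the first step of the continued-fraction expansion of $\Delta$ gives
\bea
 \frac{1+w}{\Delta(z)}=z-m_4^2+\int\frac{\d\sigma(t)}{t-z}~,\qquad \sigma\ge0~.
\eea
This describes a four-dimensional hypercharge field of mass $m_4$ with mass mixing
to inert vector fields. The minimal models of Ref.\ \cite{FBX} with $D>4$ have the
same form, with $\d\sigma\propto(t-m_D^2)^{D/2-3}\d t$ and one subtraction for $D=6$.

We call a function Herglotz if it is analytic and has nonnegative imaginary part in
the upper half plane. We call it Stieltjes with threshold $t_0$ if it has the form
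of $S$ in Eq.\ (\ref{eq:S}) with $m_D^2$ replaced by $t_0$; the zero function is
included. Values on the real axis are limits from above, and statements about them
hold almost everywhere. Three standard facts will be used \cite{Krein,AD}.
\begin{itemize}
\item[(i)] The Herglotz functions are the functions
$\beta_0+\beta_1z+\int[(t-z)^{-1}-t/(1+t^2)]\,\d\tau(t)$ with $\beta_0$ real,
$\beta_1\ge0$ and $\tau\ge0$. The measure $\tau$ is unique, and its absolutely
continuous part has as density the imaginary part of the function divided by $\pi$.
\item[(ii)] A nonzero Herglotz function is Stieltjes with threshold $t_0$ if and
only if its boundary values are real and positive on $(-\infty,t_0)$.
\item[(iii)] A bounded harmonic function in the upper half plane takes its values
in any closed interval that contains its boundary values.
\end{itemize}
In particular, $-\pi\le\arg\Sigma\le0$ in the upper half plane, and $\Sigma$ is
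positive and nonincreasing below $m_D^2$.

\subsection{Lepton-pair production at hadron colliders}

The massive hypercharge states act as a single field $X$ with inverse propagator
$-\Sigma$. The Higgs field supplies the mass term $\frac12m_Z^2(Z-s_WX)^2$. At
squared dilepton mass $s$, the inverse propagator in the $(Z,X)$ basis is therefore
\bea
 \left(\begin{array}{cc} s-m_Z^2 & s_Wm_Z^2\\ s_Wm_Z^2 & -\Sigma-\kappa
 \end{array}\right)~.
\eea
A chiral fermion $f$ couples to $(Z,X)$ with strengths $g^\prime(g_f/s_W,\,Y_f)$,
where $g_f=T^3_f-e_fs_W^2$. We invert the matrix and add photon exchange. In units
of $g^{\prime2}/s$, the chiral amplitudes for $q\bar q\to l^-l^+$ are
\bea
 {\cal A}={\cal A}_0+y_qy_l\,\phi~,\qquad
 {\cal A}_0=Y_qY_l+\frac{T^3_qT^3_l}{\tan^2\theta_W}+x\,\frac{g_qg_l}{s_W^2}~,\qquad
 \phi=-\frac{s}{\Sigma(s)+p(s)}~, \label{eq:amp}
\eea
with
\bea
 x=\frac{m_Z^2}{s-m_Z^2}~,\qquad y_f=Y_f-x\,g_f~,\qquad p=s_W^2\,x\,s~.
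\eea
This includes the $Z$-$X$ mixing to all orders. The standard model amplitude
${\cal A}_0$ refers to the same $\alpha$, $G_F$ and $m_W$, and $m_Z$ stands for
$m_W/\cos\theta_W$. Taking the physical $Z$ mass as input instead would change
${\cal A}_0$ by a relative amount of order $a_Y$ that does not grow with energy.
This is the effect that the precision fits already use.

We assume cuts that are symmetric in the two leptons, so that all chiralities have
the same acceptance. Let $\xi(s)$ be the ratio of the accepted down-type and up-type
parton luminosities. Summing over the four chiral channels, we define
\bea
 a_q=\sum{\cal A}_0\,y_qy_l~,\qquad b_q=\sum y_q^2y_l^2~,\qquad c_q=\sum{\cal A}_0^2~,
\eea
and $a=a_u+\xi a_d$, with $b$ and $c$ formed in the same way. The ratio $R$ of the
mass spectrum to that of the standard model obeys
\bea
 R-1=\frac{2a\,\re\phi+b|\phi|^2}{c}
    =\frac{2as}{c}\,\frac{h-\re\Sigma}{|\Sigma+p|^2}~,\qquad
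 h=s\,k~,\qquad k=\frac{b}{2a}-s_W^2x~. \label{eq:R}
\eea
The second form is the basis of our analysis. The cross section is quadratic in the
amplitude, but the condition $R=1$ is linear in the inverse propagator: it reads
$\re\Sigma=h$.

We need $a>0$, and we need $h$ to be smooth, positive and increasing. Both hold for
$\sqrt s\ge200$~GeV if $\xi$ is smooth and
\bea
 0\le\xi\le\frac54~,\qquad \Big|\frac{\d\xi}{\d\ln s}\Big|\le1~. \label{eq:xi}
\eea
This is our only assumption on the parton densities. It says that down-type quarks
do not dominate and that the flavor composition changes slowly. At masses where no
events are expected, $\xi$ may be continued in any way consistent with it.

To check the claim, write $k=(n_u+\xi n_d)/(2a)$ with $n_q=b_q-2s_W^2x\,a_q$.
Equation (\ref{eq:amp}) gives
\bea
 a_u&=&0.6597-0.0614\,x+0.1662\,x^2+0.0782\,x^3~,\nn\\
 a_d&=&0.1042+0.0347\,x+0.2336\,x^2+0.1008\,x^3~,\nn\\
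 n_u&=&0.5903-0.1015\,x+0.2844\,x^2-0.0378\,x^3-0.0180\,x^4~,\nn\\
 n_d&=&0.1736+0.2190\,x+0.2696\,x^2-0.0481\,x^3-0.0233\,x^4~.
\eea
In our range $0\le x\le0.27$, so that $a>0.65$ and
\bea
 0.44\le k\le0.55~. \label{eq:k}
\eea
After multiplication by $2a$ these bounds are linear in $\xi$, so it is enough to
check them at $\xi=0$ and $5/4$. The same polynomials give $|\partial_xk|\le0.7$ and
$|\partial_\xi k|\le0.11$. Hence
\bea
 h^\prime=k-x(1+x)\,\partial_xk+\frac{\d\xi}{\d\ln s}\,\partial_\xi k>0.08~.
\eea

\section{Analysis}
\label{sec:3}

\subsection{Invisible spectral densities}
\label{sec:3.1}

We consider the mass window $I=[m_D^2,\Lambda^2]$, with
$\Lambda>m_D\ge200$~GeV, and introduce
\bea
 \Omega(z)=\sqrt{m_D^2-z}\,\sqrt{\Lambda^2-z}~,\qquad
 \d\mu(t)=\frac{\d t}{\pi|\Omega(t)|}~,\qquad
 C(z)=\int_I\frac{h(t)\,\d\mu(t)}{t-z}~.
\eea
The phase of $\Omega$ is $0$ below $I$, $-\pi/2$ on $I$ and $-\pi$ above $I$. The
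measure $\mu$ has total mass one on $I$, and $1/\Omega(z)=\int_I\d\mu(t)/(t-z)$. We
define the critical mixing by
\bea
 a_Y^*=\frac{s_W^2m_Z^2}{\kb\;m_D\Lambda}~,\qquad \kb=C(0)=\int_Ik\,\d\mu~.
 \label{eq:crit}
\eea

Our main result has two parts. First, \emph{every model without an excess in the
window, that is with $R\le1$ on $I$, has $a_Y\le a_Y^*$.} Second, \emph{a model has
$R=1$ on $I$ if and only if}
\bea
 \Sigma(z)=\Omega(z)\,\big[C(z)+T(z)\big]~, \label{eq:sol}
\eea
\emph{where $T$ is a Stieltjes function with threshold $\Lambda^2$. Every such $T$
gives a positive spectral density, and every value $0<a_Y\le a_Y^*$ occurs.}

For the first part, suppose that $\re\Sigma\ge h$ on $I$, and set $U=\Sigma/\Omega$.
The function $\arg U=\arg\Sigma-\arg\Omega$ is bounded and harmonic. It vanishes
below $I$. On $I$ it lies in $(0,\pi/2]$, because $\re\Sigma>0$. Above $I$ it lies in
$[0,\pi]$. By (iii), $U$ is Herglotz, and by (ii) it is Stieltjes with threshold
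$m_D^2$. On $I$ we have
\bea
 \im U=\frac{\re\Sigma}{|\Omega|}\ge\frac{h}{|\Omega|}~,
\eea
so by (i) the measure of $U$ is at least $h\,\d\mu$. The difference $T=U-C$ is thus
Stieltjes with threshold $m_D^2$, and
\bea
 \frac{\kappa}{a_Y}=\Sigma(0)=m_D\Lambda\,\big[\kb+T(0)\big]\ge m_D\Lambda\,\kb~.
 \label{eq:zero}
\eea
This proves the bound.

For the second part we need the boundary values on $I$. Adding and subtracting
$h(s)$ in the numerator of $C$ gives
\bea
 \Sigma(s)=h(s)-i\,|\Omega(s)|\,\big[P(s)+T(s)\big]~,\qquad
 P(s)=\int_I\frac{h(t)-h(s)}{t-s}\,\d\mu(t)~. \label{eq:bv}
\eea
Since $h$ increases, $0<P\le\max h^\prime$. If $R=1$ on $I$, then $T$ is real there,
and $\im\Sigma\le0$ requires $T\ge-\max h^\prime$. The Herglotz function
$T+1+\max h^\prime$ is then positive on all of $(-\infty,\Lambda^2)$. By (ii) its
measure, which is that of $T$, vanishes below $\Lambda^2$. Hence $T$ has threshold
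$\Lambda^2$.

Conversely, take any such $T$ and define $\Sigma$ by Eq.\ (\ref{eq:sol}). The bounded
harmonic function $\arg\Sigma=\arg\Omega+\arg(C+T)$ vanishes below $I$. On $I$ it
lies in $(-\pi/2,0)$ by Eq.\ (\ref{eq:bv}), because $T\ge0$ there. Above $I$ it lies
in $[-\pi,0]$. By (iii) and (ii), $S=1/\Sigma$ has the form (\ref{eq:S}) with a
positive measure. Equation (\ref{eq:bv}) gives $\re\Sigma=h$, and so $R=1$.
Finally, Eq.\ (\ref{eq:zero}) shows that the constants $T=T_0\ge0$ cover the range
$0<a_Y\le a_Y^*$. This completes the proof.

Inside the window the density of these models is
\bea
 \frac{\d\rho}{\d s}=\frac1\pi\,
 \frac{|\Omega|\,(P+T)}{h^2+|\Omega|^2\,(P+T)^2}>0~, \label{eq:rho}
\eea
so new states are present at every mass. For a constant $T_0>0$, the function $S$ is
analytic at infinity and behaves like $-1/(T_0z)$. The density then has bounded
support and total weight
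\bea
 w=\frac1{T_0}=\frac{a_Y}{\kb\,(a_Y^*-a_Y)}~.
\eea
Every $a_Y<a_Y^*$ is therefore reached by a renormalizable model. Above the window
$C$ increases from $-\infty$ to $0$, so this model also has exactly one isolated
boson, which is heavier than $\Lambda$.

The argument is not tied to real amplitudes. Suppose that all amplitudes at given
$s$ keep the form ${\cal A}_0+V\phi$, with complex ${\cal A}_0$, $V$ and $p$ that do
not depend on $\rho$. This covers QCD corrections, the $Z$ width and the standard
model vacuum polarization. The interference coefficient becomes
$\sum{\cal A}_0^*V=|a|e^{i\theta}$. If $|\theta|<\pi/2$, then $R\le1$ is equivalent to
\bea
 \re\big[e^{-i\theta}(\Sigma-h)\big]\ge0~,\qquad
 h\cos\theta=\frac{bs}{2|a|}-\re\big(e^{-i\theta}p\big)~.
\eea
For smooth $\theta$ we multiply $\Omega$ by
$\exp[\pi^{-1}\int_I\theta(t)\,\d t/(t-z)]$ and set $\d\mu=\im(1/\Omega)\,\d t/\pi$.
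The phase of $\Omega$ on $I$ is then $\theta-\pi/2$. The condition $R\le1$ again
reads $\im U\ge h\,\im(1/\Omega)$, and Eq.\ (\ref{eq:bv}) becomes
$\Sigma=h+\Omega\,(P+T)$. Both parts follow as before, provided that the corrected
$h$ is still smooth, positive and increasing. Electroweak loops with $X$ on an
internal line are not covered by this extension.

\subsection{Unavoidable signals}
\label{sec:3.2}

For $a_Y>a_Y^*$ there must be an excess somewhere in the window. We now show that
it survives integration over the mass. For this purpose we drop the second-order
mixing term $p$, which is also absent from the amplitude of Ref.\ \cite{FBX}. Then
$h=sb/(2a)$, which is still increasing because $p^\prime=-s_W^2x^2>-0.02$. The
average $\kb$ changes by $\kappa/\Omega(m_Z^2)$, a relative amount of order $a_Y^*$.

Let $\Sigma_*=\Omega C$ be the critical solution, and define
\bea
 E=\frac1\kb\int_I\d\mu(s)\,\frac{c\,|\Sigma_*|^2}{2a\,s^2}\,\big[R(s)-1\big]~.
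\eea
This is a count of excess events with a positive weight that does not depend on
$\rho$. We assume that $S$ is bounded near $I$, as it is in the minimal models with
$D>4$; a pole inside $I$ gives $E=+\infty$ at Born level. Then \emph{the weighted
excess obeys the sum rule}
\bea
 E=\frac{a_Y}{a_Y^*}-1+\frac1\kb\int_Ik\,|\Sigma_*S-1|^2\,\d\mu
  +\frac1\kb\int_{\Lambda^2}^\infty|\Omega|\,C^2\,\frac{\d\rho(t)}{t}
 ~\ge~\frac{a_Y}{a_Y^*}-1~. \label{eq:sum}
\eea

To derive it, we use Eq.\ (\ref{eq:R}) in the form
$R-1=(2as/c)(h|S|^2-\re S)$. On $I$ we have $\overline{\Sigma}_*=2h-\Sigma_*$, which
gives the identity
\bea
 |\Sigma_*|^2\big(h|S|^2-\re S\big)=h\,|\Sigma_*S-1|^2+\re\big(\Sigma_*^2S\big)-h~.
 \label{eq:id}
\eea
The function $\Psi=\Sigma_*^2S/\Omega$ is analytic off $[m_D^2,\infty)$. It falls at
least like $1/z$ away from the cut and has integrable singularities at the ends of
$I$. Its dispersion relation at $z=0$ reads
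\bea
 \kb\,\frac{a_Y}{a_Y^*}=\Psi(0)=\int_I\re\big(\Sigma_*^2S\big)\,\frac{\d\mu}{s}
 -\int_{\Lambda^2}^\infty|\Omega|\,C^2\,\frac{\d\rho(t)}{t}~.
\eea
Integrating Eq.\ (\ref{eq:id}) with $\d\mu/s$ now yields Eq.\ (\ref{eq:sum}). The
models $S=\nu/\Sigma_*$ have $a_Y=\nu a_Y^*$ and $E=\nu(\nu-1)$. Neither the
threshold nor the slope of the linear bound can therefore be improved.

The second unavoidable signal lies below the gap, where the interference is
destructive. We can determine its smallest size, with or without the term $p$. Fix
$a_Y\le a_Y^*$. If $a_Y\le\kappa/h(\Lambda^2)$, let $S_{\rm min}=a_Y/\kappa$.
Otherwise, choose $\hat m\in[m_D,\Lambda)$ such that $a_Y$ is critical for the
smaller window $\hat I=[\hat m^2,\Lambda^2]$. This is possible because the critical
value is continuous in $\hat m$ and tends to $\kappa/h(\Lambda^2)$ as
$\hat m\to\Lambda$. We then let $S_{\rm min}=1/\hat\Sigma_*$, where hats refer to
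$\hat I$. \emph{Every model with this $a_Y$ and no excess on $I$ satisfies}
\bea
 S(s)\ge S_{\rm min}(s)\qquad{\rm for}\quad 0\le s<m_D^2~, \label{eq:min}
\eea
\emph{and $S_{\rm min}$ is itself such a model.}

In the first case this follows because $S$ is nondecreasing below the gap and $h$
is increasing. In the second case, consider
\bea
 N=(z-\hat m^2)\,\frac{\Sigma}{\hat\Omega}~,\qquad
 N_*=(z-\hat m^2)\,\hat C
 ={\rm const}+\int_{\hat I}\frac{(t-\hat m^2)\,h\,\d\hat\mu}{t-z}~.
\eea
The phase of $N$ is $\arg\Sigma+\pi$ outside $\hat I$ and $\arg\Sigma+\pi/2$ on
$\hat I$. Both lie in $[0,\pi]$, so $N$ is Herglotz. Since $\re\Sigma\ge h$, its
measure is at least that of $N_*$. Hence $N-N_*$ is Herglotz, and it is
nondecreasing below $m_D^2$. It vanishes at $z=0$ because the two models have the
same $a_Y$. For $0<s<m_D^2$ this gives $\Sigma\le\hat\Sigma_*$, which is Eq.\
(\ref{eq:min}). The model $S_{\rm min}$ has $R=1$ on $\hat I$. It has no excess on
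the rest of $I$, where $\hat\Sigma_*(s)\ge\hat\Sigma_*(\hat m^2)=h(\hat m^2)\ge h(s)$.

By Eq.\ (\ref{eq:R}), $R$ decreases with $S$ until $\phi=-a/b$, which is the bottom
of the interference dip discussed in Ref.\ \cite{Cesarotti}. Up to that point, the
deficit below the gap is at least that of the spectrum $R_{\rm min}$ belonging to
$S_{\rm min}$.

The bound (\ref{eq:min}) stays optimal if we ask for agreement with the standard
model above the gap at finite mass resolution. To see this, we again drop $p$ and
add to $S_{\rm min}$ a comb $\delta S_n$ with density
\bea
 \delta\rho_n=\frac{n\,\chi_n}{\pi}\sqrt{\frac v2}~,\qquad
 v=\frac{c\,(1-R_{\rm min})}{b\,s^2}\ge0~.
\eea
Here $\chi_n$ is the indicator function of $n$ equal, evenly spaced intervals that
fill a fraction $1/n^2$ of $I$. The added weight is $O(1/n)$, so $a_Y$ and $S(s<m_D^2)$
are unchanged as $n\to\infty$. The functions $\delta S_n$ are bounded in the Hardy
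space $H^2$ and tend to zero off $I$. Therefore $\delta S_n$ and $\delta S_n^2$ tend
to zero when integrated with Poisson kernels, and hence with any continuous
function of compact support. In the same weak sense,
\bea
 |\delta S_n|^2=\re\,\delta S_n^2+2\pi^2\delta\rho_n^2~\to~v
\eea
on $I$, with limit zero outside $I$. The smeared spectrum thus tends to the
standard model one on $I$ and to $R_{\rm min}$ below it. This limit is taken at Born
level; decays into standard model particles restrict how narrow the teeth of a
physical comb can be.

\subsection{Experimental constraints}
\label{sec:3.3}

Equations (\ref{eq:k}) and (\ref{eq:crit}) fix the critical mixing almost
independently of the parton densities:
\bea
 3.48\times10^{-3}~\le~a_Y^*\,\frac{m_D\Lambda}{{\rm TeV}^2}~\le~4.37\times10^{-3}~.
\eea
We compare this with the two LEP limits used in Ref.\ \cite{FBX}. The strict one is
$a_Y\le1.8\times10^{-4}$. The loose one, $a_Y\le12\times10^{-4}$, omits the
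bottom-quark asymmetry and leaves the Higgs mass free, so it serves only as an
illustration today. Both neglect the difference between $S(m_Z^2)$ and $S(0)$, which
is about 12\% for our benchmarks with $m_D=200$~GeV.

We take $\Lambda=14$~TeV, so that the window extends to the kinematic limit of the
LHC. At the strict limit, renormalizable invisible models exist for
\bea
 200~{\rm GeV}\le m_D\le1.38~{\rm TeV}~,
\eea
and none exists for $m_D>1.74$~TeV. In the first range, the mass spectrum above the
gap gives no limit that both holds for all line shapes and improves on the strict
LEP one, whatever the luminosity. Such a limit requires a window with
$m_D\Lambda>19~{\rm TeV}^2$, and $m_D\Lambda>25~{\rm TeV}^2$ is sufficient in
principle.

For $m_D=200$~GeV we have $a_Y^*>12.4\times10^{-4}$. The $\chi^2$ of Ref.\
\cite{FBX}, which uses masses from 200 to 4500~GeV, then vanishes at Born level for
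suitable models with any $a_Y$ up to the loose limit. This is more than ten times
the CMS bound. There is no contradiction, since that bound assumes states well
above 6~TeV \cite{CMS}. Our result shows that the assumption cannot be replaced by
positivity of the spectral density.

\subsection{Predictions for the LHC}
\label{sec:3.4}

The density (\ref{eq:rho}) is adapted to one function $\xi(s)$ and to the mass
spectrum alone. A simple local model hides almost as well, and does so in all
distributions at once. We use the solution for $h=s/2$ and constant $T$,
\bea
 \Sigma(z)=\frac z2+\lambda\,\Omega(z)~,\qquad
 \lambda=\frac12+\frac1w=\frac{\kappa}{a_Y\,m_D\Lambda}~. \label{eq:chain}
\eea
It is realized by a fifth dimension on a lattice \cite{ACG,HPW}. Take a
semi-infinite chain of massive vector fields $X_0,X_1,\dots$, and let the
hypercharge current couple to $B+\sqrt w\,X_0$, where $B$ is massless. The squared
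mass matrix is tridiagonal, with diagonal entries $M_0^2=(\Lambda^2+m_D^2)/2$ and
off-diagonal entries $M_1^2=(\Lambda^2-m_D^2)/4$. The two entries at the boundary
are tuned: the first diagonal one is $(1+w/2)M_0^2$, and the first off-diagonal one
is $\sqrt{2+w}\,M_1^2$.

The uniform part of the chain has the boundary propagator
$\gamma=1/(M_0^2-z-M_1^4\gamma)$, that is $\gamma=(M_0^2-z-\Omega)/(2M_1^4)$. Hence
\bea
 \frac wS=\Big(1+\frac w2\Big)M_0^2-z-(2+w)M_1^4\,\gamma
 =\frac w2\,z+\Big(1+\frac w2\Big)\Omega~,
\eea
which reproduces Eq.\ (\ref{eq:chain}). As in Ref.\ \cite{FBX}, the extra dimension is
infinite, so the states that are produced escape into it.

On $I$ this model has $\re(1/\phi)=-\frac12-s_W^2x$. In each chiral channel, with
$r=y_qy_l/{\cal A}_0$, we therefore find
\bea
 \frac{|{\cal A}|^2}{{\cal A}_0^2}-1=r\,\big(r-1-2s_W^2x\big)\,|\phi|^2~.
\eea
If the quark or the lepton is right-handed, then $r=1+s_W^2x$. In the two remaining
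channels,
\bea
 r_u=\frac{(\frac16-\frac{9x}{26})(\frac12-\frac{7x}{26})}
          {\frac{11}{12}+\frac{21x}{52}}\in\Big(0,\frac1{11}\Big]~,\qquad
 r_d=-\frac{(\frac16+\frac{11x}{26})(\frac12-\frac{7x}{26})}
          {\frac34+\frac{77x}{156}}\in[-0.14,0)~.
\eea
For $x\le0.27$, the coefficient of $|\phi|^2$ is at most $0.07$, $0.11$ and $0.18$ in
modulus in these three cases. Every Born distribution is a positive combination of
the channels. For any parton densities, any cuts and any bin in rapidity and lepton
angle, the relative change of the cross section on $I$ thus obeys
\bea
 \Big|\frac{\delta\sigma}{\sigma}\Big|\le\frac{|\phi|^2}{5}
 \le\frac15\Big(\frac{a_Ym_D}{\kappa}\Big)^2
 \frac{s}{(1-m_D^2/s)(1-s/\Lambda^2)}~. \label{eq:all}
\eea
The effect is of second order in $a_Y$, and this includes the forward-backward
asymmetry.

\begin{table}
\caption{\label{tab:1}Benchmark points, and the deviation $R-1$ in percent at
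$\sqrt s=1.5$~TeV for different line shapes with the same $a_Y$. The chain model has
$\Lambda=14$~TeV and total weight $w$. We take $\xi=1/2$ and neglect $m_Z^2/s$.}
\begin{tabular}{c|ccc|ccccc}
 & $~m_D$ [GeV]~ & $~10^4\,a_Y~$ & $w$ & ~contact~ & $~D=5~$ & $~D=6~$ & chain &
 ~Eq.\ (\ref{eq:sol})\\
\hline
A & 200  & 1.8 & ~0.30~ & $-15$ & $0.42$ & $0.65$ & $-0.0016$ & 0\\
B & 200  & 12  & 14     & $-37$ & $2.9$  & $4.6$  & $-0.070$  & 0\\
C & 1000 & 1.8 & 3.8    & $-15$ & $27$   & $17$   & $-0.069$  & 0
\end{tabular}
\end{table}

Table \ref{tab:1} compares this chain with a contact interaction and with the
minimal models. The entries follow from $R-1=0.7961\,\re\phi+0.3786\,|\phi|^2$. For
the minimal models, the propagators of Ref.\ \cite{FBX} give
$(1+\phi)^{-1}=1+(a_Ym_D^2/\kappa)\,G_D(s/m_D^2)$, where
\bea
 G_5(u)=\frac83\Big[\frac{i}{u\sqrt{u-1}}-\frac1u-\frac12\Big]~,\qquad
 G_6(u)=-2-2\,\frac{\ln(u-1)-i\pi}{u}~.
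\eea
At equal gap and mixing, the signal of the chain is 40 to 400 times smaller than
those of the five- and six-dimensional models.

The CMS fit uses forward and backward events with masses between 0.3 and 6~TeV
\cite{CMS}. In this range, Eq.\ (\ref{eq:all}) gives
$|\delta\sigma/\sigma|<1.3\times10^{-4}\,s/{\rm TeV}^2$ at point A. A contact
interaction at the CMS limit has an interference term of about
$4\times10^{-2}\,s/{\rm TeV}^2$. Point A thus has a larger $a_Y$ than that limit and a
signal some 300 times smaller.

The place to look for these models is below the gap, as Eq.\ (\ref{eq:min})
indicates. At point C the chain gives a deficit of about 5\% at 700~GeV, which
deepens toward the threshold. At point A the deficit lies below the fitted range,
and $|\phi|$ is only 0.3\% at 150~GeV.

\section{Conclusions}
\label{sec:4}

We have found all positive spectral densities for which a $Z^\prime$ field coupled to
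hypercharge leaves the Born-level Drell-Yan mass spectrum unchanged between its gap
$m_D$ and a mass $\Lambda$. They exist precisely for
$a_Y\le s_W^2m_Z^2/(\kb\,m_D\Lambda)$, with $0.44\le\kb\le0.55$, and they can be chosen
renormalizable below this value. Above it, a sum rule guarantees an integrated
excess. In the absence of an excess, we have determined the smallest possible effect
below the gap. A lattice fifth dimension with two tuned boundary terms reduces the
effect in every Born distribution above the gap to second order in $a_Y$.

For gaps from 200~GeV to 1.38~TeV, more luminosity in the high-mass spectrum can
therefore exclude particular line shapes, but not the whole class allowed by LEP. A
general test needs precise measurements below the gap, or other processes such as
spacelike exchange or production with missing energy. Those processes, and
electroweak loops containing the new field, remain to be studied for these models.

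\end{document}
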